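\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Perfect and pretty good state transfer of hard-core bosons beyond path graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any number of hard-core bosons undergo perfect state transfer (PST) on suitably weighted paths. Large, Underwood, and Feder conjectured that very few graphs, and most likely no others, share this property. We show that others do. The $n$-cycle can be weighted so that all configurations are transferred at a common time if and only if the Prouhet--Tarry--Escott problem has an ideal solution of size $n$ with odd gaps, and we give explicit weights for $3\le n\le7$. If an arbitrarily small error is allowed, the same transfer occurs for almost every symmetric choice of weights and potentials on any connected graph with a fixed-point-free involution that reverses an edge and whose quotient is not a path. These graphs include branched trees and lattices in every dimension greater than one.
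\end{abstract}

\maketitle

\section{Introduction}

Perfect state transfer (PST) moves quantum information across a spin network by free evolution alone~\cite{Christandl}. To move a whole register, one must control every excitation number at once. In the XY model the excitations are hard-core bosons, so this is a problem about interacting particles.

On paths the interaction can be removed by passing to free fermions. Large, Underwood, and Feder~\cite{LUF} proved that any number of hard-core bosons undergo PST on hypercubically weighted paths. In the language of spin chains this is mirror inversion~\cite{Albanese}, and the paths that perform it are characterized by their spectra~\cite{Karbach,Vinet}. Reference~\cite{LUF} ends by conjecturing that very few graphs, and most likely only weighted paths, support PST for arbitrary particle numbers.

Pretty good state transfer (PGST) asks only that the fidelity come arbitrarily close to one~\cite{Godsil}. For multi-qubit states it has been studied on paths~\cite{Sousa,vanBommel}. For a single particle, Kempton, Lippner, and Yau~\cite{KLY} proved that a suitable potential induces PGST across any involution of a connected graph that fixes a vertex or an edge. Exact transfer between particular two-particle states has also been engineered on larger networks~\cite{Dutta}. We know of no earlier result that transfers all configurations of hard-core bosons, exactly or approximately, on a connected graph other than a path.

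This work gives results of both kinds. Theorem~\ref{thm:cycle} characterizes the cycles that admit exact transfer in terms of a classical Diophantine problem, and Corollary~\ref{cor:examples} shows that paths are not the only examples. Theorem~\ref{thm:main} establishes PGST, simultaneously for all particle numbers, on a large class of graphs of unrestricted size and degree. Its proof does not solve the many-body spectrum. It controls the linear relations among the eigenvalues by continuing them around complex level crossings.

Section~\ref{sec:background} collects definitions and standard tools. Section~\ref{sec:results} treats obstructions, then cycles, then trees and general graphs. Section~\ref{sec:discussion} describes what remains open. Two calculations are placed in the appendices.

\section{Background}
\label{sec:background}

\subsection{Hard-core bosons on weighted graphs}

Let $\G$ be a connected graph on $n$ vertices. A \emph{weighting} consists of edge weights $w_{uv}>0$ and real potentials $h_v$. The Hamiltonian is
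\begin{equation}
H=\sum_{uv\in E}w_{uv}(b_u^\dagger b_v+b_v^\dagger b_u)+\sum_v h_vb_v^\dagger b_v,
\end{equation}
where $b_v=\ket0\bra1$ acts on the qubit at $v$. Its restriction $A_k$ to $k$ particles is the weighted adjacency matrix of the $k$th symmetric power of $\G$~\cite{Audenaert}, which is a connected graph.

A vertex permutation $R\neq I$ induces a permutation $R_k$ of the $k$-particle configurations. We say that there is \emph{complete PST} by $R$ if, for some time $\tau$ and phases $\gamma_k$,
\begin{equation}
e^{-i\tau A_k}=\gamma_kR_k\qquad(0\le k\le n).
\label{eq:PST}
\end{equation}
The main theorem of Ref.~\cite{LUF} says that the path with $w_{v,v+1}=\sqrt{v(n-v)}$ and no potential has complete PST by reflection at $\tau=\pi/2$. There is \emph{complete PGST} if, for every $\varepsilon>0$, one choice of $\tau$ and the $\gamma_k$ satisfies all of Eqs.~(\ref{eq:PST}) to within $\varepsilon$ in operator norm.

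In either case $R_1$ is symmetric and commutes with $A_1$. Hence $R$ is an involutive automorphism preserving the weighting, and we consider only such \emph{symmetric} weightings. A \emph{mirror edge} joins a vertex $v$ to $Rv$. The quotient $\G/R$ is the simple graph on the orbits of $R$ in which two orbits are adjacent if an edge joins them.

\subsection{Integer relations and pretty good transfer}

A \emph{sector} is a joint eigenspace of $R$ and the particle number. Take an eigenbasis of $H$ compatible with the sectors. Its member $s$ has energy $\lambda_s$, particle number $N(s)$, and $R$-eigenvalue $(-1)^{o(s)}$.

Complete PGST means that the point $(\pi o(s))_s$ lies in the closure of the subgroup of points $(\tau\lambda_s+c_{N(s)})_s$ modulo $2\pi$, where $\tau$ and the $c_k$ are real. By Kronecker's theorem, a point of a torus lies in the closure of a subgroup exactly when every character trivial on the subgroup is trivial on the point. Complete PGST therefore fails if and only if there are integers $M_s$ with
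\begin{gather}
\sum_{N(s)=k}M_s=0\ \text{ for all }k,\qquad \sum_sM_s\,o(s)\ \text{ odd},\label{eq:bad}\\
\sum_sM_s\lambda_s=0.\label{eq:relation}
\end{gather}
This is the many-particle form of the criterion in Refs.~\cite{Banchi,KLY}.

\subsection{Cycles and Jacobi matrices}
\label{sec:jacobi}

A Jacobi matrix is real, symmetric, and tridiagonal, with positive off-diagonal entries. Its eigenvalues are simple. Deleting an end row and column, or changing a corner diagonal entry, gives a strictly interlacing spectrum. Conversely, let $f$ and $g$ be monic of degrees $r$ and $r-1$, with strictly interlacing real roots. Then they are the characteristic polynomials of a Jacobi matrix and of that matrix without its first row and column~\cite{Hald}.

For a weighted cycle $C_n$, put $B_+=A_1$, and obtain $B_-$ by negating the weight of the edge $\{n,1\}$. The Jordan--Wigner transformation~\cite{LSM} gives
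\begin{equation}
e^{-i\tau A_k}=\textstyle\bigwedge^k e^{-i\tau B_\pm},
\label{eq:JW}
\end{equation}
with $B_+$ for odd $k$ and $B_-$ for even $k$. Expanding the determinants $P(z)=\det(z-B_+)$ and $Q(z)=\det(z-B_-)$ gives the standard identity~\cite{Ferguson}
\begin{equation}
Q-P=4\prod_{e\in E}w_e.
\label{eq:const}
\end{equation}

Suppose that the weighting is symmetric under a reflection $R$. Unroll the cycle onto $\Z$, so that $B_+$ and $B_-$ act on periodic and antiperiodic functions. Let $\rho_1$ and $\rho_2$ be the reflections in two successive mirror points; their product is translation by $n$. On functions with $\rho_1=\epsilon$ and $\rho_2=\epsilon'$, the operator reduces to a Jacobi matrix $J_{\epsilon\epsilon'}$ on half of the cycle. The characteristic polynomials $\chi_{\epsilon\epsilon'}$ satisfy
\begin{equation}
P=\chi_{++}\chi_{--},\qquad Q=\chi_{+-}\chi_{-+}.
\end{equation}
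Changing a sign from $+$ to $-$ subtracts $2w$ from the corner entry if that mirror point bisects an edge of weight $w$. It deletes the end row and column if the mirror point is a vertex. Any $r\times r$ Jacobi matrix $J_{++}$, with one such operation specified at each end, arises in this way from a cycle of length $2r$ minus the number of vertex ends, provided that this length is at least three.

\section{Results}
\label{sec:results}

\subsection{Obstructions to complete transfer}

We begin with three cases in which no weighting works. The first is the single-particle trace calculation of Ref.~\cite{KLY}. The second applies the zero-mode index of Schecter and Iadecola~\cite{Schecter}. The third uses invariant subspaces of the kind found in XX ladders~\cite{Znidaric}.

\begin{lemma}
\label{lem:no}
Let $R$ have no fixed vertex. No weighting has complete PGST by $R$ if any of the following holds:

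(a) $n\equiv2\pmod4$ and there is no mirror edge;

(b) $\G$ is bipartite and $R$ preserves each color class;

(c) $\G$ consists of two three-vertex paths whose centers are joined by an edge, and $R$ exchanges the paths.
\end{lemma}

\begin{proof}
A constant potential only changes the phases, so assume that $\sum_vh_v=0$.

(a) The two one-particle sectors have equal traces and odd dimension $n/2$. Taking $M=1$ on one and $M=-1$ on the other satisfies Eqs.~(\ref{eq:bad}) and (\ref{eq:relation}).

(b) Let $X$ be a color class. For $k=n/2$ define $\Theta\ket S=(-1)^{|S\cap X|}\ket{S^c}$. This operator anticommutes with $A_k$ and commutes with $R_k$. Its trace on a sector therefore equals its trace on the kernel of $A_k$ in that sector. Now $\operatorname{tr}\Theta=0$. On the other hand, $\operatorname{tr}\Theta R_k=\pm2^{n/2}$, because each of the $2^{n/2}$ sets with $RS=S^c$ contains half of $X$. Both sectors thus have the eigenvalue zero, and we take $M=\pm1$ on two such states.

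(c) Call the paths $x,r,y$ and $x',r',y'$. For $ab\in\{xr,xy,ry\}$ put $S_{ab}=\ket{ab}-\ket{a'b'}$ and $D_{ab}=\ket{ab'}-\ket{a'b}$. Hopping within the paths acts by the same matrix on the $S$'s and on the $D$'s. The mirror edge exchanges $S_{xr}$ with $D_{xr}$, exchanges $S_{ry}$ with $-D_{ry}$, and annihilates the other two states. The odd two-particle sector therefore splits into two traceless invariant triples, $S+D$ and $S-D$. The even sector is traceless of dimension nine. Take $M=1$ on the even sector and $M=-3$ on one triple.
\end{proof}

\subsection{PST for hard-core bosons on weighted cycles}

\begin{lemma}
\label{lem:ring}
A weighted cycle has complete PST by $R$ at time $\pi$ if and only if $R$ is a reflection preserving the weighting and, for some real $c$ and $c'$, the roots of $\chi_{++},\chi_{--},\chi_{+-},\chi_{-+}$ are congruent modulo $2$ to $c,\,c+1,\,c',\,c'+1$, respectively.
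\end{lemma}

\begin{proof}
Lemma~\ref{lem:no}(a,b) excludes the half-turn, so $R$ must be a reflection. The congruences say that each of the matrices $U_\pm=e^{-i\pi B_\pm}$ is a scalar multiple of $\rho_1$, which acts as a signed version of $R$.

If this holds, Eq.~(\ref{eq:JW}) shows that $R_ke^{-i\pi A_k}$ is diagonal. It commutes with the adjacency matrix $A_k$ of a connected graph, so it is scalar.

Conversely, $k=1$ gives the claim for $U_+$. The case $k=2$ shows that $U_-$ sends each coordinate plane $\{i,j\}$ to the plane $\{Ri,Rj\}$. Intersecting planes, which is possible since $n\ge3$, shows that $\rho_1U_-$ is diagonal. It commutes with $B_-$ and is therefore scalar.
\end{proof}

An \emph{ideal Prouhet--Tarry--Escott (PTE) solution} of size $n$ is a pair of different multisets of $n$ integers whose sums of $j$th powers agree for $1\le j<n$~\cite{Borwein}. By Newton's identities, this means that the monic polynomials $P$ and $Q$ with these roots differ by a nonzero constant.

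Suppose that $P$ and $Q$ are any monic real-rooted polynomials with $Q-P$ a positive constant. By Rolle's theorem, their $i$th largest roots lie in the same interval of monotonicity. The merged list of roots is consequently
\begin{equation}
z_1>z_2\ge z_3>z_4\ge z_5>\cdots>z_{2n},
\label{eq:order}
\end{equation}
where $P$ has the roots with index $0$ or $1$ modulo $4$. We call the pairs $(z_{2i},z_{2i+1})$, $1\le i<n$, the \emph{gaps}. A gap is \emph{odd} if $z_{2i}-z_{2i+1}$ is an odd integer.

\begin{theorem}
\label{thm:cycle}
For $n\ge3$, some weighting of $C_n$ has complete PST if and only if there is an ideal PTE solution of size $n$ whose gaps are all odd.
\end{theorem}

\begin{proof}
\emph{Necessity.} Rescale so that $\tau=\pi$, and shift the potential so that $c=0$ in Lemma~\ref{lem:ring}. Each factor $\chi$ of $P$ strictly interlaces each factor of $Q$. The two ends of a gap must therefore belong to different factors, so every gap is odd.

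The roots of $P$ are integers, and those of $Q$ lie in $c'+\Z$. Their sums agree, so $c'$ is rational, with denominator $d$ say. Multiplying all roots by $d$ gives an ideal solution, by Eq.~(\ref{eq:const}). If $d$ were even, one multiset would consist of even numbers and the other of odd numbers. Appendix~\ref{app:parity} shows that this is impossible. Thus $d$ is odd, and the gaps remain odd.

\emph{Sufficiency.} Let $Q-P=C>0$ describe the solution. Factor $P=P_+P_-$ and $Q=Q_+Q_-$ according to the parity of the roots, with $P_+(z_1)=0$. Each gap gives one root to each factor of its polynomial. By Eq.~(\ref{eq:order}), both $Q_+$ and $Q_-$ strictly interlace $P_+$ from below. Their degrees are $r$ or $r-1$, where $r=\deg P_+$.

We first arrange that $\chi_{++}=P_+$ and $\chi_{-+}=Q_-$. If $\deg Q_-=r-1$, apply the inverse theorem of Sec.~\ref{sec:jacobi} and make the first end a vertex. Otherwise write $Q_--P_+=2wg$, with $g$ monic of degree $r-1$. Here $w>0$, and $g$ alternates in sign on the roots of $P_+$. Apply the inverse theorem to $P_+$ and $g$, and make the first end an edge of weight $w$.

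Make the second end a vertex if $\deg Q_+=r-1$. Otherwise make it an edge, with weight chosen so that $C'=4\prod_ew_e$ equals $C$. The resulting cycle has length $\deg Q_++\deg Q_-=n$, and
\begin{equation}
\chi_{+-}Q_--\chi_{--}P_+=C',\qquad Q_+Q_--P_-P_+=C.
\end{equation}
Hence $\chi_{+-}/C'=Q_+/C$ at all $r$ roots of $P_+$. In the vertex case these two polynomials have degree $r-1$, so they coincide and $C'=C$. In the edge case they have degree $r$ and equal leading coefficients, so again they coincide. Thus $\chi_{+-}=Q_+$ and $\chi_{--}=P_-$, and Lemma~\ref{lem:ring} applies.
\end{proof}

\begin{table}[h]
\caption{Cycles with complete PST and no potential. In the last row $(a,b,c)=(925275,\ 103565/2,\ 814587/2)$. The first mirror point precedes the first listed edge for odd $n$ and bisects it for even $n$. The spectrum in the last row belongs to a classical parametric family of PTE solutions~\cite{Borwein}.}
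\label{tab}
\begin{ruledtabular}
\begin{tabular}{clllc}
$n$&Squared weights in cyclic order&Roots of $\chi_{++}$&Roots of $\chi_{-+}$&$\tau$\\
\hline
3&$3/2,\ 4,\ 3/2$&$3,-1$&$2$&$\pi$\\
4&$64,\ 15,\ 36,\ 15$&$11,3$&$7,-9$&$\pi/2$\\
5&$315/2,\ 17,\ 256,\ 17,\ 315/2$&$20,14,-18$&$17,-1$&$\pi$\\
6&$51^2,\ 456,\ 1925,\ 64^2,\ 1925,\ 456$&$89,53,-27$&$87,-13,-61$&$\pi/2$\\
7&$a,\ b,\ c,\ 384^2,\ c,\ b,\ a$&$1387,845,-465,-1383$&$880,42,-538$&$\pi$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{cor}
\label{cor:examples}
For $3\le n\le7$, the cycle $C_n$ has complete PST with positive edge weights and no potential.
\end{cor}

\begin{proof}
Use Table~\ref{tab}, whose roots follow by expanding determinants of order at most four. For example, when $n=6$ the matrix $J_{++}$ has diagonal $(51,0,64)$ and squared off-diagonal entries $(456,1925)$, so
\[
\chi_{++}=z^3-115z^2+883z+127359=(z-89)(z-53)(z+27).
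\]
Conjugation by alternating signs shows that $-J_{\epsilon\epsilon'}$ is similar to $J_{\epsilon,-\epsilon'}$ in the odd rows and to $J_{-\epsilon,-\epsilon'}$ in the even rows. This gives the other two spectra. After multiplication by $\tau/\pi$, all four satisfy Lemma~\ref{lem:ring}.
\end{proof}

\subsection{Reduction to spanning trees}

We now turn to PGST. The next lemma lets a graph inherit the property from a spanning subgraph. Excluding integer relations generically by testing special Hamiltonians is a familiar device; see, for example, Ref.~\cite{Lee}. Within the proofs we allow zero, negative, and complex weights.

\begin{lemma}
\label{lem:generic}
Let $\mathcal X$ be a linear space of real symmetric weightings. Let $O$ be a point of $\mathcal X$, or a ball in a subspace, on which the eigenvalues $\lambda_s$ are analytic. Let $L$ be the real span of the vectors $(\lambda_s)_s$ attained on $O$. Suppose that some $f\in L$ satisfies
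\begin{equation}
f(s)\equiv o(s)+c_{N(s)}\pmod2
\label{eq:goal}
\end{equation}
for real constants $c_k$. Then almost every weighting in $\mathcal X$ has complete PGST.
\end{lemma}

\begin{proof}
For $M$ satisfying Eq.~(\ref{eq:bad}), put $F_M=\prod_g\sum_sM_{g(s)}\lambda_s$, where $g$ runs over the permutations preserving every sector. This expression is symmetric in the eigenvalues of each sector, so it is a polynomial on $\mathcal X$. If it vanished identically, one factor would vanish on all of $O$. That would give $\sum_sM_{g(s)}f(s)=0$, whereas this sum is odd by Eqs.~(\ref{eq:bad}) and (\ref{eq:goal}). Complete PGST can thus fail only on the zero sets of countably many nonzero polynomials.
\end{proof}

Let $T$ consist of two copies of a rooted tree on $p$ vertices, with the roots joined by a mirror edge. A \emph{pair} $x$ is a vertex together with its copy $x'$. Its four states are
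\[
\ket0=\ket{00},\qquad\ket\pm=(\ket{10}\pm\ket{01})/\sqrt2,\qquad\ket2=\ket{11}.
\]
A \emph{label} $s$ assigns one of these to each pair, and $\ket s$ is the product state. Then $o(s)$ is the number of minus signs. The entries $\pm$ are called \emph{signed}, and the entries $0$ and $2$ \emph{unsigned}. Let $m_x\in\{0,1,2\}$ be the occupation of $x$. The conjugate label $\bar s$ is obtained by the exchanges $0\leftrightarrow2$ and $+\leftrightarrow-$.

Put $\zeta_x=\prod_y(-1)^{m_y}$, where $y$ runs over the strict ancestors of $x$. Let $\nu_x^\pm(s)$ equal $1$ if $s_x$ is $2$ or the sign $\pm\zeta_x$, and $0$ otherwise. These functions determine $s$, and conjugation sends each $\nu$ to $1-\nu$. Finally, for an edge $e$ of the rooted tree, let $\sigma_e$ exchange the entries at its ends, reversing both signs if both entries are signed. It commutes with conjugation.

\subsection{Exchange of eigenvalues at level crossings}

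Grow $T$ from its root through subtrees $T_1\subset\cdots\subset T_p=T$. At each step, $T_{j+1}$ is formed by attaching a new pair $v$ to an old pair $u$.

We will construct a ball $O_j$ of real symmetric weightings of $T_j$, containing some with positive weights, on which every sector has simple spectrum. The eigenvalues $\lambda_s$ and real unit eigenvectors $\psi_s$ will be analytic there, with $\|\psi_s-\ket s\|<1/10$. Let $L_j$ be the span of the eigenvalue vectors, regarded as functions of the label. Every linear identity among the $\lambda_s$ is then obeyed by the values of every $f\in L_j$.

Let $\Gamma_j$ be the group of permutations of the labels produced by analytic continuation around loops of complex weightings along which each sector has simple spectrum. Linear identities persist under continuation, so $\Gamma_j$ preserves $L_j$.

A \emph{transition} $t=(\alpha\to\beta)$ consists of two labels of $T_j$ with $N(\beta)=N(\alpha)+1$. It is \emph{principal} if they differ only at $u$. Define
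\begin{equation}
\omega_t=\lambda_\beta-\lambda_\alpha,\qquad V_t=\sqrt2\,\bra{\psi_\beta}b_u^\dagger\ket{\psi_\alpha},\qquad\bar t=(\bar\beta\to\bar\alpha).
\end{equation}
For product states, $|V_t|$ would be $1$ on principal transitions and $0$ on all others. Hence $|V_t|>1/2$ exactly when $t$ is principal. Let $[t]$ be the set of transitions whose $\omega$ and $V^2$ agree with those of $t$ identically on $O_j$. With $\delta=(-1)^{o(\alpha)+o(\beta)}$, let $g_t$ be the following permutation of the labels of $T_{j+1}$:
\begin{equation}
g_t:\qquad(\beta,0)\leftrightarrow(\alpha,\delta),\qquad(\beta,\delta)\leftrightarrow(\alpha,2).
\label{eq:gt}
\end{equation}

\begin{lemma}
\label{lem:cross}
The balls $O_j$ can be chosen so that

(a) $L_j$ contains every $\nu_x^\pm$, and $\Gamma_j$ contains every $\sigma_e$, belonging to $T_j$;

(b) $\prod_{t'\in[t]}g_{t'}\in\Gamma_{j+1}$ for every principal transition $t$.
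\end{lemma}

\begin{proof}
The energies of $T_1$ are $0$, $h\pm w$, and $2h$, which gives (a) for $j=1$. Assume (a) for $j$. Since the $\nu_x^\pm$ distinguish labels, the $\lambda_\alpha$ are distinct functions. A principal transition $t$ raises one of the $\nu_u^\pm$ by one, so no difference $\lambda_\gamma-\lambda_\alpha$ equals $2\omega_t$ identically. Fix a point of $O_j$ with positive weights that avoids these coincidences, and at which two $\omega$'s or two $V^2$'s agree only if they agree identically.

Give the new pair potential $h$, and attach it with weight $w$. At $w=0$ the eigenvectors are $\psi_\alpha\otimes\ket{s_v}$, with energies $\lambda_\alpha+m_vh$. The states $(\alpha,+)$ and $(\alpha,-)$ lie in different sectors, so every sector has simple spectrum for all but finitely many $h$. Take $O_{j+1}$ to be a small ball about such a point. Then $L_{j+1}$ contains $m_v$ and all functions in $L_j$. A loop for $T_j$ can be followed with $w=0$ and $|h|$ large. Thus $\Gamma_{j+1}$ contains $\Gamma_j$, acting trivially on $s_v$.

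Let $t$ be principal. At $(h,w)=(\omega_t,0)$, the only degeneracies within sectors are the couples in Eq.~(\ref{eq:gt}) for the transitions $t'$ with $\omega_{t'}=\omega_t$. Our choice of point makes each degeneracy twofold. The new edges couple the two states with amplitude $\pm wV_{t'}$. By degenerate perturbation theory~\cite{Kato}, the squared difference of their eigenvalues is analytic near this point and equals
\[
(h-\omega_t)^2+4w^2V_{t'}^2+\text{terms of degree at least three}.
\]
For $h=\omega_t+w\xi$ with $\xi$ bounded, this is $w^2[\xi^2+4V_{t'}^2+O(w)]$.

Choose a small $w_0>0$. Move $h$ through the complex plane to $\omega_t+w_0$ while $w=0$, and then raise $w$ to $w_0$. No degeneracy is met. Next take $\xi$ from $1$ once around $2i|V_t|$, enclosing no other point $\pm2i|V_{t'}|$, and return to the starting weighting by the original route. This loop exchanges precisely the couples with $|V_{t'}|=|V_t|$, which proves (b).

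The principal transitions raising $\nu_u^\pm$ form a union of classes $[t]$, because $\nu_u^\pm\in L_j$. The product $g^\pm$ of their $g_t$ therefore belongs to $\Gamma_{j+1}$. When $\zeta_u=1$, the permutation $g^+$ acts on $(s_u,s_v)$ by
\[
(+,0)\leftrightarrow(0,+),\quad(+,+)\leftrightarrow(0,2),\quad(2,0)\leftrightarrow(-,-),\quad(2,-)\leftrightarrow(-,2),
\]
and $g^-$ acts in the same way with all signs reversed. When $\zeta_u=-1$, the two actions are interchanged. Inspection gives $g^+g^-=\sigma_{uv}$ and $\nu_u^\pm\circ g^\pm=\nu_v^\pm$, which proves (a) for $j+1$.
\end{proof}

\subsection{The effect of branching}

Assume from now on that the rooted tree has a vertex of degree at least three. Begin its growth with the path from the root to a pair having at least two children, and add two of those children next. The remaining pairs may be added in any admissible order.

Write $1_s$ for the indicator function of a label, and put $\phi_s=1_s-1_{\bar s}$. Call two labels \emph{equivalent}, $s\sim s'$, if $\phi_s-\phi_{s'}\in L_j$. A \emph{block} $m$ is the set of labels with given occupations, and $1_m$ is its indicator. Let $d_a=\pm1$ when $s_a=\pm$. For a pair $a$ that is signed in $m$, define
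\begin{equation}
D_a^m=\sum_{s\in m}d_a(s)\phi_s=d_a\,(1_m+1_{\bar m}).
\end{equation}

\begin{lemma}
\label{lem:moves}
Suppose that $T_j$ is not a path. Let $m$ be a block and let $a,b,c$ be distinct pairs, with $c$ unsigned.

(a) If $m_a\ne m_b$, every label in $m$ is equivalent to the label obtained by exchanging its entries at $a$ and $b$ and reversing a certain set of signs. This set is the same throughout the block.

(b) If $a$ and $b$ are signed, then $D_a^m\pm D_b^m\in L_j$ for some choice of sign. The plus sign works if no other pair is signed.
\end{lemma}

\begin{proof}
We prove the statement for $T_{j+1}$ by induction. It suffices to find one pair $x\ne u,v$ such that, whenever $x$ is unsigned and the other entries are held fixed, the entries $(s_u,s_v)$ satisfy
\begin{equation}
(\pm,0)\sim(0,\pm),\qquad(\pm,2)\sim(2,\pm),\qquad(0,2)\sim(+,+)\sim(-,-)\sim(2,0).
\label{eq:moves}
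\end{equation}
Indeed, a product of $\sigma$'s carries $(a,b,c)$ to $(u,v,x)$ and preserves equivalence. On a given block it reverses a fixed, even number of signs. Summing $(+,+)\sim(-,-)$ over the remaining signs gives (b).

\emph{Step 1: $[t]\subseteq\{t,\bar t\}$ for every principal $t$ with $x$ unsigned.} At the first branching, $T_j$ is a path and $u$ is next to its end pair. Take $x$ to be the end pair; the claim is then proved in Appendix~\ref{app:path}.

At later stages the lemma holds for $T_j$, we have $j\ge3$, and $x$ can be any old pair other than $u$. Let $t=(\alpha\to\beta)$ and $t'=(\alpha'\to\beta')$ have the same $\omega$. Every $f\in L_j$ then has the same increment along both. The functions $\phi_s$ and $\nu_u^\pm$ have equal increments along a transition and its conjugate. When testing with these functions, we may therefore assume that $\alpha_u=\alpha'_u=0$, and must show that $t'=t$.

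Suppose first that $\alpha$ has a signed entry. Exchange it with the entry at $x$, using (a) with $c=u$, to obtain $\alpha^*\sim\alpha$. The function $\phi_\alpha-\phi_{\alpha^*}$ vanishes where $u$ is signed. Among labels with $s_u=0$, it equals $1$ only at $\alpha$. Hence $\alpha'=\alpha$, and the functions $\nu_u^\pm$ give $\beta'=\beta$. This argument works with any unsigned pair other than $u$ in place of $x$.

Suppose instead that $\alpha$ has no signed entry. Use (a) to move the sign of $\beta$ away from $u$, obtaining $\beta^*\sim\beta$. The function $f=\phi_\beta-\phi_{\beta^*}$ is supported on labels with exactly one sign, and has increment $1$ along $t$. If $f(\alpha')\ne0$, the preceding paragraph applies to $t'$ and gives $\alpha=\alpha'$, a contradiction. Thus $f(\beta')=1$, which forces $\beta'=\beta$.

\emph{Step 2: proof of Eq.~(\ref{eq:moves}).} Fix the entries outside $u$ and $v$, with $x$ unsigned, and let $t_\pm$ be the transitions $0\to\pm$ at $u$. By Step 1 and Lemma~\ref{lem:cross}(b), $G_\pm=g_{t_\pm}g_{\bar t_\pm}$ lies in $\Gamma_{j+1}$. Its two factors have disjoint supports, since their entries at $x$ differ. Displaying only $(s_u,s_v)$, we find that $L_{j+1}$ contains
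\[
F_\pm=m_v\circ G_\pm-m_v=\phi_{(\pm,0)}-\phi_{(0,\pm)}+\phi_{(\pm,\pm)}-\phi_{(0,2)}.
\]
It also contains $F_\pm-F_\pm\circ G_\mp=\phi_{(\mp,\mp)}-\phi_{(0,2)}$. These four functions, together with conjugation, give Eq.~(\ref{eq:moves}).
\end{proof}

\begin{lemma}
\label{lem:blocks}
The space $L_p$ contains

(a) $D_a^m$, if $m$ has at least two signed pairs and at least one unsigned pair;

(b) $1_m-1_{\bar m}$, if $m$ has $p$ particles and at most one signed pair.
\end{lemma}

\begin{proof}
(a) Choose a pair $0$ with three neighbors $1,2,3$. Let $W$ apply $\sigma_{0i}$ for $i=1,3,2,1,3,2,3$ in succession. Up to signs, $W$ exchanges the entries at $1$ and $2$ and restores the rest. Name the entries by their starting positions. The seven steps exchange entries $01$, $13$, $23$, $02$, $01$, $13$, and $03$. Since $L_p$ is invariant under the $\sigma$'s, we may rearrange $m$ freely.

If at least three pairs are signed, let $1,2,3$ be signed and let $0$ be unsigned. Entry $1$ is reversed twice and entry $2$ once, so $D_1^m\circ W=-D_2^m$ and $D_2^m\circ W=D_1^m$. Lemma~\ref{lem:moves}(b) places one of $D_1^m\pm D_2^m$ in $L_p$, and $W$ supplies the other. Hence $D_1^m\in L_p$, and Lemma~\ref{lem:moves}(b) gives all the other $D_a^m$.

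If exactly two pairs are signed, at least two are unsigned, because $p\ge4$. By Lemma~\ref{lem:moves}, the functions $D_a^{m'}$ for all rearrangements $m'$ of $m$ agree up to sign modulo $L_p$. They span a space $Y$ of dimension at most one in the quotient by $L_p$. If the signed pairs are the ends $a,b$ of an edge, then $\sigma_{ab}$ fixes $D_a^{m'}-D_b^{m'}\equiv2D_a^{m'}$. Every $\sigma_e$ therefore acts trivially on $Y$. If the signed pairs are $1$ and $2$, however, $W$ negates $D_1^{m'}-D_2^{m'}\equiv 2D_1^{m'}$. Hence $Y=0$.

(b) The block has equally many entries $0$ and $2$, and at least three unsigned pairs. Lemma~\ref{lem:moves}(a) lets us exchange the $0$'s with the $2$'s one couple at a time. Thus $\sum_{s\in m}\phi_s=1_m-1_{\bar m}$ is congruent modulo $L_p$ to $\sum_{s\in\bar m}\phi_s$, which is its negative.
\end{proof}

\subsection{PGST for hard-core bosons on general graphs}

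\begin{theorem}
\label{thm:main}
Let $R$ be an involutive automorphism of a connected graph $\G$. Almost every symmetric weighting has complete PGST by $R$ in each of the following cases:

(a) $R$ reverses a spanning path of $\G$;

(b) $R$ has no fixed vertex, there is a mirror edge, and $\G/R$ is not a path.

In case (a), the same holds for almost every symmetric weighting with zero potential.
\end{theorem}

\begin{proof}
(a) Put the weights of Ref.~\cite{LUF} on the path and zero elsewhere. At this point $f(s)=\lambda_s/2$ satisfies Eq.~(\ref{eq:goal}), so Lemma~\ref{lem:generic} applies, with or without potentials.

(b) Any spanning tree of $\G/R$, rooted at the orbit of a mirror edge, lifts to a spanning tree $T$ of the form studied above. If $\G/R$ is a cycle, choose a spanning path starting at the root and use (a). Otherwise choose a spanning tree with a vertex of degree at least three.

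Call two pairs \emph{incomparable} if neither is an ancestor of the other. Let $\kappa$ be the number of incomparable couples $\{x,y\}$, and let $q=\sum m_xm_y$, summed over these couples. Modulo $2$,
\[
\nu_x^-\equiv1_{s_x=-}+1_{s_x=2}+m_x\!\!\sum_{y\text{ ancestor of }x}\!\!m_y,
\qquad
\binom N2\equiv\sum_x1_{s_x=2}+\sum_{\{x,y\}}m_xm_y .
\]
It follows that
\begin{equation}
\sum_x\nu_x^-\equiv o+\binom N2+q\pmod2.
\label{eq:almost}
\end{equation}
The left side belongs to $L_p$, so it remains to cancel $q$.

The parity of $q+\kappa1_{N=p}$ depends only on the block and is unchanged by conjugation. It is even on the block in which every pair is signed. It is also even on each block with $N\ne p$ and at most one signed pair. For every remaining block $m$, Lemma~\ref{lem:blocks} provides a function in $L_p$ that takes the values $\pm1$ on $m\cup\bar m$ and vanishes elsewhere. Add one such function to the left side of Eq.~(\ref{eq:almost}) for each couple $\{m,\bar m\}$ on which the parity is odd. The result is an $f\in L_p$ with
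\[
f\equiv o+\binom N2+\kappa1_{N=p}\pmod2.
\]
This has the form~(\ref{eq:goal}), and Lemma~\ref{lem:generic} with $O=O_p$ completes the proof.
\end{proof}

\begin{cor}
(a) Suppose that $R$ has no fixed vertex, $\G/R$ is not a path, and $n\equiv2\pmod4$. Then some weighting has complete PGST by $R$ if and only if there is a mirror edge.

(b) An $a\times b$ grid with $ab>1$ can be weighted for complete PGST by its half-turn if and only if $a$ or $b$ is odd.
\end{cor}

\begin{proof}
Part (a) combines Theorem~\ref{thm:main}(b) with Lemma~\ref{lem:no}(a). For (b), a path snaking through an odd number of rows is reversed by the half-turn. If both sides are even, Lemma~\ref{lem:no}(b) applies.
\end{proof}

\section{Discussion and Conclusions}
\label{sec:discussion}

The cycles of Table~\ref{tab} have positive weights and no loops, and they transfer every configuration to its mirror image at a common time. They disprove the conjecture of Ref.~\cite{LUF} in its sharp form, that only weighted paths do so. Theorem~\ref{thm:cycle} is consistent with the looser expectation that exact examples are rare. Cycles of unbounded length would require ideal PTE solutions of unbounded size. To our knowledge, such solutions have been found only for $n\le10$ and $n=12$, even without a condition on the gaps~\cite{Coppersmith}. We have not classified exact transfer on general graphs.

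Approximate transfer is far more common. Theorem~\ref{thm:main}(b) applies to two copies of any connected graph other than a path, joined by a single mirror edge. It also applies to rectangular lattices in two or more dimensions, reflected along a side of even length at least four. On such graphs, free evolution exchanges the states of the two halves to any desired accuracy, up to a phase depending only on the total particle number. Lemma~\ref{lem:no} shows that neither the mirror edge nor the condition on the quotient can simply be dropped. Part (c) of that lemma also separates the many-particle problem from the single-particle one, since that graph does admit single-particle PGST~\cite{KLY}.

The proof gives no bound on the waiting time. It also leaves open the involutions not covered by Theorem~\ref{thm:main} or Lemma~\ref{lem:no}. Among these is the antipodal map of a hypercube of odd dimension at least three; even dimensions are excluded by Lemma~\ref{lem:no}(b).

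\appendix

\section{Parity of ideal solutions}
\label{app:parity}

Suppose that an ideal solution of size $n\ge3$ consists of even integers $a_i$ and odd integers $b_i$. Let $g=P'=Q'$. The $j$th Taylor coefficient of $g$ is divisible by $2^{n-1-j}$, both at $0$ and at $1$.

Put $r=\lfloor n/2\rfloor$. The two residues of $g(z)/[z^r(z-1)^{n-r}]$ sum to $n$, the leading coefficient of $g$. The residue at $0$ is an integer combination of Taylor coefficients of order less than $r$, so it is divisible by $2^{n-r}$. Likewise, the residue at $1$ is divisible by $2^r$. Hence $2^r$ divides $n$, which forces $n=4$.

For $n=4$, work modulo $8$. We have $\sum a_i=\sum b_i\equiv\sum b_i^3=\sum a_i^3\equiv0$. Therefore $\sum a_i^2\equiv2\sum a_i\equiv0$, whereas $\sum b_i^2\equiv4$. This is a contradiction.

\section{Transitions on a path}
\label{app:path}

Let $T_j$ be a path with $j\ge2$, end pair $x$, and neighboring pair $u$. Number its vertices $1,\ldots,2j$, so that $x=1$ and $u=2$, and work in the part of $O_j$ where the weights are positive. Let $\theta_c$ and $\varphi_c$ be the one-particle eigenvalues and eigenvectors, with reflection parities $\epsilon_c=\pm1$. The corner entry of the resolvent gives
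\begin{equation}
\varphi_c(1)^2=\frac{\epsilon_c\prod_ew_e}{\prod_{b\ne c}(\theta_c-\theta_b)}.
\label{eq:weights}
\end{equation}
The spectrum thus determines the spectral measure at vertex $1$, and hence the Jacobi matrix. There are $2j$ parameters, so by invariance of domain the $2j$ eigenvalues fill an open set.

Each many-body energy $\lambda_s$ is identically a sum of distinct $\theta_c$. Applying this identity to the functions $\nu_y^\pm\in L_j$ shows that the $\nu_y^\pm(s)$ are the fermionic occupation numbers of $\psi_s$.

A principal transition $t$ with $x$ unsigned fills one mode $a$ and changes no other. Every $t'\in[t]$ has the same $\omega$ and so does likewise. For $c\ne a$, put $\eta_c=1$ if mode $c$ is empty in $t$, and $\eta_c=-1$ if it is filled. In terms of fermionic site operators $f_i$, we have $b_2^\dagger=(1-2f_1^\dagger f_1)f_2^\dagger$. Wick's theorem and the completeness of the $\varphi_c$ give
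\[
\pm\frac{V_t}{\sqrt2}=\sum_{c\ne a}\eta_c\,\varphi_c(1)\big[\varphi_a(2)\varphi_c(1)-\varphi_a(1)\varphi_c(2)\big].
\]
By the eigenvalue equation at vertex $1$, the bracket equals $\varphi_a(1)\varphi_c(1)(\theta_a-\theta_c)/w_{12}$. Equation~(\ref{eq:weights}) then yields
\begin{equation}
V_t=\pm K_a\sum_{c\ne a}\frac{\eta_c\epsilon_c}{\prod_{b\ne a,c}(\theta_c-\theta_b)},
\end{equation}
where $K_a\ne0$ does not depend on $\eta$.

If $V_{t'}^2=V_t^2$ identically, then for one choice of sign the same sum with $\eta_c\mp\eta'_c$ in place of $\eta_c$ vanishes as a rational function of the $\theta$'s. Its residues at $\theta_b=\theta_c$ show that $(\eta_c\mp\eta'_c)\epsilon_c$ is independent of $c$. It is therefore zero for all $c$ or for none, so $\eta'=\eta$ or $\eta'=-\eta$. These two cases are $t'=t$ and $t'=\bar t$.

\end{document}
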